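\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\def\R{{\mathbb R}}
\def\Sym{{\rm Sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{Harmonic holes and harmonic inclusions in elastic space.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a connected hole in a uniformly stressed isotropic elastic space can leave the mean
stress undisturbed only if it is an ellipsoid, whose shape is determined by the load. This solves
in all dimensions the inverse problem that Bjorkman and Richards posed and solved in the plane.
We also describe all rigid and elastic inclusions with this property, under a condition that in
the isotropic case excludes only equal shear moduli, and all finite systems of such holes and
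inclusions.
\end{abstract}

\section{Introduction.}\label{Introduction}

This article is devoted to an inverse problem of linear elasticity. A homogeneous isotropic body
filling $\R^n$ carries a constant stress $S$. A hole is cut in the body, or a bounded part of it is
replaced by another material, and the stress becomes a nonconstant field $\sigma$. The hole or
inclusion is called {\it harmonic} if in the surrounding body the trace of the stress keeps its
value, $\tr\sigma=\tr S$. The problem is to find all harmonic shapes.

Harmonic holes were introduced in 1976 by Bjorkman and Richards \cite{BR} as a means of reducing
stress concentration. In the plane they are the equally strong holes of Cherepanov \cite{Ch}.
Planar harmonic inclusions were studied afterwards, for example in \cite{RB} and \cite{Ru}; see
also the survey \cite{W}. The basic planar result is the following.

\begin{theorem}[\cite{Ch}, \cite{BR}]\label{OldTheorem}
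Let $n=2$, and let $s_1,s_2$ be the principal values of $S\neq0$. A smoothly bounded simply
connected hole is harmonic if and only if $s_1s_2>0$ and the hole is an ellipse whose axes lie in
the principal directions of $S$ and have the ratio $s_1:s_2$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item
In the plane the dilatation and the rotation are, up to a factor, conjugate harmonic functions. If
the first is constant, so is the second, and one of the two complex potentials of the problem is
known at once. This argument fails in space: the displacement $(x_2x_3,-x_1x_3,0)$ solves the
Lam\'e system, has zero dilatation, and has nonconstant rotation.
\item
For $n=3$, Wheeler and Kunin \cite{WK} found ellipsoidal cavities of minimal stress concentration.
Eldiwany and Wheeler \cite{EW} obtained ellipsoids from an inverse problem in which several stress
components are required to be uniform on the interface. These ellipsoids are harmonic. To our
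knowledge it has remained open whether the single scalar condition $\tr\sigma=\tr S$ admits other
shapes.
\item
The results on Eshelby's conjecture in \cite{KM}, \cite{L}, \cite{ACK}, \cite{Mo} characterize
ellipsoids by the uniformity of the whole strain tensor inside the inclusion. In the present problem
nothing is prescribed inside the inclusion.
\end{itemize}

Our main result extends Theorem~\ref{OldTheorem} to every dimension $n\geq2$, to holes of arbitrary
topology, and to inclusions. Its statement requires some notation and two definitions.

We denote by $\Sym$ the space of real symmetric $n\times n$ matrices with the scalar product
$A:B=\tr AB$, by $A^d=A-\frac1n(\tr A)I$ the traceless part of $A$, and by $e(u)$ and $w(u)$ the
symmetric and skew-symmetric parts of $\nabla u$. The surrounding body has the elasticity tensor
$$C_0e=\lambda(\tr e)I+2\mu e,\qquad \mu>0,\quad n\lambda+2\mu>0,$$
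which we split as
\begin{equation}\label{Splitting}
C_0e=Te+M(\tr e)I,\qquad Te=2\mu\big(e-(\tr e)I\big),\qquad M=\lambda+2\mu>0.
\end{equation}
The strain and the stress at infinity are $E\in\Sym$ and $S=C_0E$. For a bounded measurable set
$\Omega$ we denote by $N_\Omega=\Gamma*\chi_\Omega$ its Newtonian potential, where $\Gamma$ is the
standard fundamental solution of $\Delta$. Thus $\Delta N_\Omega=\chi_\Omega$ and
$\nabla^2N_\Omega\in L^2(\R^n)$. It is classical that inside an ellipsoid $\Omega$ the Hessian
$\nabla^2N_\Omega$ is constant. This constant is the {\it depolarization matrix} of the ellipsoid.

To treat holes and inclusions together, we describe a material by the set of its strain-stress pairs.

\begin{definition}\label{Law} (Admissible Laws)
A law is an affine subspace $L\subset\Sym\times\Sym$ of dimension $n(n+1)/2$. It is admissible if
for some $\delta\in(0,1)$ either all differences $(e,\sigma)$ of two points of $L$ satisfy
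\begin{equation}\label{Soft}
|\sigma^d|^2\leq2\mu\delta\;\sigma:e,
\end{equation}
or all of them satisfy
\begin{equation}\label{Stiff}
2\mu|e^d|^2\leq\delta\;\sigma:e.
\end{equation}
\end{definition}

The law $\sigma=0$ of a hole and the law $e=0$ of a rigid inclusion are admissible. So is the law of
any isotropic material with bulk modulus $K_1\geq0$ and shear modulus $\mu_1\geq0$, $\mu_1\neq\mu$,
because there $\sigma^d=2\mu_1e^d$ and $\sigma:e\geq2\mu_1|e^d|^2$. For an anisotropic positive
definite tensor $C_1$, the Cauchy-Schwarz inequality shows that the law $\sigma=C_1e$ satisfies
\eqref{Soft} if $A:C_1A<2\mu|A|^2$ for all traceless $A\neq0$, and satisfies \eqref{Stiff} if
$A:C_1^{-1}A<|A|^2/(2\mu)$ for all such $A$. Translates of admissible laws are admissible, which
allows for a pressure in a hole or a transformation strain in an inclusion.

Let $\Omega_1,\dots,\Omega_m$ be bounded measurable sets of positive measure with pairwise disjoint
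closures, carrying admissible laws $L_1,\dots,L_m$. We put $G=\R^n\setminus\bigcup_j\Omega_j$ and
$${\cal V}=\left\{v\in H^1_{\rm loc}(\R^n,\R^n):\ \nabla v\in L^2(\R^n)\right\}.$$
For $m=1$ the index $j$ is omitted.

\begin{definition}\label{Equilibrium} (Harmonic Equilibria)
An equilibrium is a pair $(u,\sigma)$ with $u=Ex+v$, $v\in{\cal V}$, and
$\sigma-S\in L^2(\R^n,\Sym)$, such that
$$\dv\sigma=0\ \text{ in }\R^n,\qquad \sigma=C_0e(u)\ \text{ a.e. in }G,\qquad
(e(u),\sigma)\in L_j\ \text{ a.e. in }\Omega_j.$$
It is harmonic if $\tr\sigma=\tr S$ a.e. in $G$. The system $\{\Omega_j\}$ is harmonic if it admits
a harmonic equilibrium.
\end{definition}

\noindent{\bf Remark.} For Lipschitz boundaries this is the usual weak formulation. In a hole one
takes any $H^1$ extension of $u$. In a rigid inclusion, on which the tractions have zero resultant
force and moment, one takes any symmetric divergence-free $L^2$ extension of $\sigma$. The stress in
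$G$ is the same for all equilibria (Proposition~\ref{Uniqueness}).

\medskip
We will see in Proposition~\ref{Matrix} that there is exactly one $D_j\in\Sym$ with
\begin{equation}\label{D}
(E+D_j,\ S+TD_j)\in L_j.
\end{equation}
This matrix depends on the load and on the materials, but not on the shapes. We set
\begin{equation}\label{Phi}
\Phi=\sum_{j=1}^m(\tr D_j)\,N_{\Omega_j}.
\end{equation}

\begin{theorem}\label{Main}
Let $n\geq2$, and let the sets $\Omega_j$ and the laws $L_j$ be as above.
\begin{itemize}
\item[(i)] The system $\{\Omega_j\}$ is harmonic if and only if
\begin{equation}\label{Criterion}
\nabla^2\Phi=D_j\quad\text{a.e. in }\Omega_j,\qquad j=1,\dots,m.
\end{equation}
In this case $\sigma=S+2\mu\nabla^2\Phi$ in $G$.

\item[(ii)] Let $m=1$. If for an equilibrium the function $\tr\sigma-\tr S$ is integrable over $G$
and its integral is zero, then the equilibrium is harmonic.

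\item[(iii)] Let $m=1$, let $\Omega$ be open and connected, and let $D\neq0$. Then $\Omega$ is
harmonic if and only if $D$ is positive or negative definite and $\Omega$ coincides, up to a null
set, with an ellipsoid whose depolarization matrix is $D/\tr D$. For every definite $D$ such an
ellipsoid exists and is unique up to translations and dilations.

\item[(iv)] Let $m=1$, let $S\neq0$, and let $\Omega$ be a hole which is a smoothly bounded domain
with connected complement. If $\tr\sigma-\tr S$ does not change sign on $\partial\Omega$, in
particular if $\tr\sigma$ is constant there, then $\Omega$ is an ellipsoid from {\rm(iii)}.
Moreover, let $f$ be a seminorm on $\Sym$, invariant under orthogonal conjugation and such that
$f(I-\nu\otimes\nu)=1$ for unit vectors $\nu$. Then
\begin{equation}\label{Concentration}
\max_{\partial\Omega}f(\sigma)\geq\frac{|\tr S|}{n-1},
\end{equation}
with equality exactly for the ellipsoids from {\rm(iii)}.
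\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item
For a hole, \eqref{D} reads $S=-TD$, so that $D/\tr D=I-(n-1)S/\tr S$. For $n=3$ and $S\neq0$, a
harmonic hole therefore exists exactly when the principal stresses $s_1,s_2,s_3$ have one sign and
their absolute values satisfy the strict triangle inequalities. The connected harmonic holes are then
the ellipsoids aligned with $S$ and having the depolarization factors $1-2s_i/(s_1+s_2+s_3)$. In
particular, no toroidal cavity is harmonic.
\item
For a rigid inclusion $D=-E$. For an isotropic inclusion, with $K=\lambda+2\mu/n$,
$$D^d=-E^d,\qquad \tr D=\frac{K-K_1}{K_1+2\mu(n-1)/n}\,\tr E.$$
The differences $K_1-K$ and $\mu_1-\mu$ may have opposite signs, and in (i) holes, soft inclusions
and stiff inclusions may be present together.
\item
The hypotheses of (iii) cannot be omitted. If $D=0$, the uniform state $(Ex,S)$ is an equilibrium
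for every shape. Disconnected sets on which $\nabla^2N_\Omega$ is constant were constructed by Liu
\cite{L}, who calls them E-inclusions; by (i), for $D\neq0$ every harmonic set made of one material
is of this kind. If $\mu_1=\mu$, every shape is harmonic, by Hill's solution \cite{H} for phases
with equal shear moduli. In Proposition~\ref{Example} we show that (iii) already fails for a cubic
crystal with just one of its two shear moduli equal to $\mu$. We make no claim about anisotropic
inclusions that are stiffer than the body in some shears and softer in others.
\item
The splitting \eqref{Splitting} and the trial field $\nabla N_\Omega$ are standard tools in the
theory of the Hashin-Shtrikman bulk bounds (see \cite{HS}, \cite{Mi}, \cite{KM}, \cite{ACK}). What
we add is the observation that harmonicity makes a certain residual stress orthogonal to all Hessians
on each inclusion separately. This controls the cross terms in the energy identity.
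\end{itemize}

Section~\ref{Properties} contains the orthogonality relations. Statements (i) and (ii) are proved in
Section~\ref{Reduction}, and statements (iii) and (iv) in Section~\ref{Shapes}, which ends with the
cubic example.

\section{Properties of equilibria.}\label{Properties}

Recall that for $\varphi\in{\cal V}$ the gradient $\nabla\varphi$ is an $L^2$ limit of gradients of
fields from $C_c^\infty(\R^n,\R^n)$. Hence every equilibrium satisfies
\begin{equation}\label{Weak}
\int_{\R^n}(\sigma-S):e(\varphi)\,dx=0,\qquad\varphi\in{\cal V}.
\end{equation}
For the same reason the identity $\int\tr(\nabla\psi\nabla\varphi)=\int\dv\psi\,\dv\varphi$ extends
to $\varphi,\psi\in{\cal V}$. Since
$\tr(\nabla\psi\nabla\varphi)=e(\psi):e(\varphi)-\sum_{k,l}w_{kl}(\psi)w_{kl}(\varphi)$, it gives
\begin{equation}\label{Null}
\int_{\R^n}Te(\psi):e(\varphi)\,dx=2\mu\int_{\R^n}\sum_{k,l}w_{kl}(\psi)\,w_{kl}(\varphi)\,dx.
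\end{equation}
In particular, the left-hand side vanishes when $\varphi$ or $\psi$ is a gradient.

The first two propositions justify assertions made in the Introduction.

\begin{proposition}\label{Uniqueness}
Any two equilibria with the same $E$ have the same stress in $G$.
\end{proposition}

\noindent{\bf Proof.} Let $(v,\sigma)$ be their difference. By \eqref{Weak} we have
$\int\sigma:e(v)\,dx=0$. On $\Omega_j$ the integrand is nonnegative by \eqref{Soft} or
\eqref{Stiff}, and on $G$ it equals $C_0e(v):e(v)$. Since $C_0$ is positive definite, $e(v)=0$ a.e.
in $G$.\qed

\begin{proposition}\label{Matrix}
For an admissible law $L$ and any $E$ there is exactly one $D\in\Sym$ with $(E+D,S+TD)\in L$.
\end{proposition}

\noindent{\bf Proof.} The affine spaces $L$ and $\{(E+D,S+TD):D\in\Sym\}$ have complementary
dimensions. It is therefore enough to show that $(D,TD)$ is a difference of two points of $L$ only
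for $D=0$. We have
$$(TD)^d=2\mu D^d,\qquad TD:D=2\mu\Big(|D^d|^2-\frac{n-1}{n}(\tr D)^2\Big).$$
For this pair each of the inequalities \eqref{Soft}, \eqref{Stiff} becomes
$$(1-\delta)|D^d|^2+\delta\,\frac{n-1}{n}(\tr D)^2\leq0,$$
which implies $D=0$.\qed

\medskip
To an equilibrium we attach the {\it residual stress}
\begin{equation}\label{R}
R=\sigma-S-Te(v)\in L^2(\R^n,\Sym).
\end{equation}
By \eqref{Splitting}, almost everywhere in $G$ we have
\begin{equation}\label{ROutside}
R=M(\dv v)\,I,\qquad \tr\sigma-\tr S=(n\lambda+2\mu)\dv v.
\end{equation}
Thus the equilibrium is harmonic exactly when $R$ vanishes in $G$. On $\Omega_j$ we introduce the
field
\begin{equation}\label{H}
H_j=D_j-\nabla^2\Phi,
\end{equation}
which is traceless, because $\Delta\Phi=\tr D_j$ a.e. in $\Omega_j$. Harmonicity enters the proof of
Theorem~\ref{Main} only through the next proposition.

\begin{proposition}\label{Orthogonality}
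Suppose that an equilibrium is harmonic, or that it satisfies the hypotheses of
Theorem~\ref{Main}{\rm(ii)}. Then
\begin{equation}\label{Orth}
\int_{\Omega_j}R:H_j\,dx=0,\qquad j=1,\dots,m.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Taking $\varphi=\nabla h$ in \eqref{Weak} and \eqref{Null}, we find that every
equilibrium satisfies
\begin{equation}\label{Hessians}
\int_{\R^n}R:\nabla^2h\,dx=0\qquad\text{whenever }\nabla h\in{\cal V}.
\end{equation}

Let the equilibrium be harmonic. We choose $\eta\in C_c^\infty(\R^n)$ equal to $1$ near
$\overline\Omega_j$ and to $0$ near the closures of the other sets, and put
$h=\eta\,\big(\frac12D_jx\cdot x-\Phi\big)$. Since $R=0$ in $G$, equality \eqref{Hessians} becomes
\eqref{Orth}.

Under the hypotheses of (ii), equalities \eqref{ROutside} show that $R\in L^1(\R^n)$ and
$\int_GR\,dx=0$. The Fourier transform $\widehat R$ is continuous, and by \eqref{Hessians} it
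satisfies $\widehat R(t\xi)\xi\cdot\xi=0$ for all $\xi$ and all $t>0$. Letting $t\to0$ and using the
symmetry of $R$, we obtain $\widehat R(0)=0$. Hence $\int_\Omega R\,dx=0$, and so
$\int_\Omega R:D\,dx=0$. Next we take $h=\Phi$ in \eqref{Hessians}. In $G$ the matrix $R$ is scalar
and $\nabla^2\Phi$ is traceless, so that $\int_\Omega R:\nabla^2\Phi\,dx=0$. The last two equalities
give \eqref{Orth}.\qed

\section{Reduction to the Newtonian potential.}\label{Reduction}

Here we prove statements (i) and (ii) of Theorem~\ref{Main}. We start with the sufficiency of
\eqref{Criterion}, which is the familiar construction of solutions from the Newtonian potential
(compare \cite{H}, \cite{EW}, \cite{L}).

\begin{proposition}\label{Sufficiency}
If \eqref{Criterion} holds, then
$$u=Ex+\nabla\Phi,\qquad\sigma=S+T\nabla^2\Phi$$
is a harmonic equilibrium, and $\sigma=S+2\mu\nabla^2\Phi$ in $G$.
\end{proposition}

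\noindent{\bf Proof.} We have $\dv T\nabla^2\Phi=2\mu(\nabla\Delta\Phi-\nabla\Delta\Phi)=0$. On
$\Omega_j$ the pair $(e(u),\sigma)$ equals $(E+D_j,S+TD_j)$, which lies in $L_j$. In $G$ we have
$\Delta\Phi=0$, so that $T\nabla^2\Phi=C_0\nabla^2\Phi=2\mu\nabla^2\Phi$, and this matrix is
traceless.\qed

\medskip
The converse is obtained by comparing a given equilibrium with the field $\nabla\Phi$, which is
defined for arbitrary shapes.

\begin{proposition}\label{Necessity}
If an equilibrium satisfies \eqref{Orth}, then \eqref{Criterion} holds.
\end{proposition}

\noindent{\bf Proof.} Let $z=v-\nabla\Phi\in{\cal V}$. By \eqref{R},
$$\sigma-S=R+Te(z)+T\nabla^2\Phi.$$
We insert this in \eqref{Weak} with $\varphi=z$. The last term contributes nothing, by \eqref{Null},
and we obtain
\begin{equation}\label{Energy}
\int_{\R^n}\big(R+Te(z)\big):e(z)\,dx=0.
\end{equation}

In $G$ we have $\dv z=\dv v$. By \eqref{ROutside} and \eqref{Splitting} the integrand in
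\eqref{Energy} is there equal to $C_0e(z):e(z)$.

On $\Omega_j$ we put
$$e'=e(u)-(E+D_j),\qquad\sigma'=\sigma-(S+TD_j).$$
By \eqref{D}, the pair $(e',\sigma')$ is almost everywhere a difference of two points of $L_j$.
Definitions \eqref{R} and \eqref{H} give
$$R=\sigma'-Te',\qquad e(z)=e'+H_j.$$
Since $H_j$ is traceless, $TH_j=2\mu H_j$ and $Te':H_j=2\mu\,e':H_j$. Therefore the integrand in
\eqref{Energy} on $\Omega_j$ is
$$(\sigma'+2\mu H_j):(e'+H_j),$$
while \eqref{Orth} says that the two cross terms in this product have the same integral:
\begin{equation}\label{Cross}
J_j\stackrel{\rm def}{=}\int_{\Omega_j}\sigma':H_j\,dx=2\mu\int_{\Omega_j}e':H_j\,dx.
\end{equation}
In terms of the nonnegative numbers
$$a_j=\int_{\Omega_j}\sigma':e'\,dx,\qquad b_j=2\mu\int_{\Omega_j}|H_j|^2\,dx,$$
equality \eqref{Energy} takes the form
\begin{equation}\label{Identity}
\int_GC_0e(z):e(z)\,dx+\sum_{j=1}^m(a_j+2J_j+b_j)=0.
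\end{equation}

Only the traceless parts of $\sigma'$ and $e'$ contribute to \eqref{Cross}. If $L_j$ satisfies
\eqref{Soft}, we use the first expression for $J_j$ and get
$$J_j^2\leq\int_{\Omega_j}|(\sigma')^d|^2dx\int_{\Omega_j}|H_j|^2dx\leq\delta\,a_jb_j.$$
If $L_j$ satisfies \eqref{Stiff}, we use the second one and get
$$J_j^2\leq4\mu^2\int_{\Omega_j}|(e')^d|^2dx\int_{\Omega_j}|H_j|^2dx\leq\delta\,a_jb_j.$$
In both cases $a_j+2J_j+b_j\geq(1-\sqrt\delta)(a_j+b_j)$. All terms of \eqref{Identity} are thus
nonnegative, and we conclude that $b_j=0$ for every $j$. This is \eqref{Criterion}.\qed

\medskip
If an equilibrium is harmonic, or satisfies the hypotheses of (ii), then
Propositions~\ref{Orthogonality} and \ref{Necessity} yield \eqref{Criterion}. If \eqref{Criterion}
holds, then by Propositions~\ref{Sufficiency} and \ref{Uniqueness} an equilibrium exists, every
equilibrium is harmonic, and $\sigma=S+2\mu\nabla^2\Phi$ in $G$. This proves (i) and (ii).

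\section{Shapes of harmonic inclusions.}\label{Shapes}

To pass from \eqref{Criterion} to ellipsoids we need the converse of Newton's theorem, due to Dive
\cite{D} and Nikliborc \cite{N} for $n=3$ and to DiBenedetto and Friedman \cite{DF} for all $n$.
Since we assume no regularity of the boundary, we include a proof. The idea of measuring the
deviation of a measurable set from an ellipsoid by its chords is taken from Mortazavi \cite{Mo}.

\begin{proposition}\label{Dive}
Let $\Omega$ be a bounded measurable set of positive measure, and let $\nabla N_\Omega=Qx+b$ a.e. in
$\Omega$, where $Q\in\Sym$ and $\tr Q=1$. Then $\Omega$ is an ellipsoid up to a null set.
\end{proposition}

The proof rests on a one-dimensional inequality.

\begin{lemma}\label{Chord}
For a bounded measurable set $A\subset\R$,
$$\int_A\int_A|s-t|\,ds\,dt\leq4\int_As^2\,ds.$$
Equality holds only if $A$ is, up to a null set, empty or an interval centered at $0$.
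\end{lemma}

\noindent{\bf Proof.} Let $\rho(s)=|A\cap(-\infty,s)|-|A|/2$. Writing
$|s-t|=(s-t)\,{\rm sign}(s-t)$, we see that the left-hand side equals $4\int_As\rho(s)\,ds$. Since
$\rho'=\chi_A$,
$$\int_A\rho^2\,ds=\frac{|A|^3}{12}\leq\int_As^2\,ds,$$
with equality only for a centered interval. The Cauchy-Schwarz inequality completes the proof.\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{Dive}.} We place the origin at the centroid of $\Omega$,
put $B=\big(\int_\Omega x\otimes x\,dx\big)^{-1}$, and denote by $\omega$ the area of the unit sphere
$S^{n-1}$. The hypothesis gives $\int_\Omega Bx\cdot\nabla N_\Omega\,dx=\tr Q=1$. We substitute
$\nabla\Gamma(x)=x/(\omega|x|^n)$, symmetrize, and pass to polar coordinates for $y-x$:
\begin{equation}\label{Polar}
1=\frac1{2\omega}\int_\Omega\int_\Omega\frac{B(x-y)\cdot(x-y)}{|x-y|^n}\,dx\,dy
=\frac1{4\omega}\int_{S^{n-1}}(B\theta\cdot\theta)\,g(\theta)\,d\theta,
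\end{equation}
where
$$g(\theta)=\int_\Omega\int_\R|r|\,\chi_\Omega(x+r\theta)\,dr\,dx.$$
The function $s_\theta(x)=(B\theta\cdot x)/(B\theta\cdot\theta)$ is an arclength coordinate on each
line parallel to $\theta$. Applying Lemma~\ref{Chord} on these lines, we obtain
$$g(\theta)\leq4\int_\Omega s_\theta^2\,dx=\frac4{B\theta\cdot\theta}.$$
By \eqref{Polar}, equality must hold for almost every $\theta$. For such $\theta$, almost every line
parallel to $\theta$ meets $\Omega$, up to a null set, in a possibly empty interval centered at
$s_\theta=0$.

It follows that $\chi_\Omega$, as an element of $L^1$, is invariant under the reflection
$x\mapsto x-2s_\theta(x)\theta$ for almost every $\theta$, and by continuity for every $\theta$.
These reflections generate the orthogonal group of the form $Bx\cdot x$. Hence
$\chi_\Omega(x)=k(Bx\cdot x)$ a.e., where $k$ takes the values $0$ and $1$. On a line parallel to
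$\theta$ we have $Bx\cdot x=c+(B\theta\cdot\theta)s_\theta^2$, with a constant $c$ that is small for
lines close to the origin. Since the chords are centered intervals, $k$ agrees almost everywhere with
a nonincreasing function. Thus $\Omega$ is a sublevel set of $Bx\cdot x$ up to a null set.\qed

\medskip
We also recall, with a short proof, the classical description of depolarization matrices.

\begin{proposition}\label{Depolarization}
The depolarization matrix of an ellipsoid is positive definite and has trace $1$. Every such matrix
belongs to an ellipsoid, which is unique up to translations and dilations.
\end{proposition}

\noindent{\bf Proof.} Let $\Omega=\{\sum e^{t_i}x_i^2<1\}$. The function $\widehat\chi_\Omega(\xi)$
depends only on $\sum e^{-t_i}\xi_i^2$. Computing $\int_\Omega\nabla^2N_\Omega\,dx$ by Plancherel's
formula, we find that the depolarization matrix is diagonal, with the entries
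$$q_i=\frac1\omega\int_{S^{n-1}}\frac{e^{t_i}\theta_i^2}{\sum_ke^{t_k}\theta_k^2}\,d\theta
=\frac{\partial F}{\partial t_i},\qquad
F(t)=\frac1\omega\int_{S^{n-1}}\log\Big(\sum_ke^{t_k}\theta_k^2\Big)d\theta.$$
They are positive and their sum is $1$.

Conversely, let $q_i>0$ and $\sum q_i=1$. The function $F(t)-q\cdot t$ is defined and strictly convex
on the quotient of $\R^n$ by the line through $(1,\dots,1)$. From $F(t)\geq\max t_i-{\rm const}$ we
get
$$F(t)-q\cdot t\geq(\min q_i)(\max t_i-\min t_i)-{\rm const}.$$
So there is exactly one critical point on the quotient, and it determines the ratios of the axes. By
symmetry, equal $q_i$ correspond to equal axes, so the ellipsoid does not depend on the choice of an
eigenbasis of the given matrix.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{Main}(iii).} By (i), the set $\Omega$ is harmonic if and only if
$(\tr D)\nabla^2N_\Omega=D$ in $\Omega$. Since $D\neq0$, this requires $\tr D\neq0$. As $\Omega$ is
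open and connected, $\nabla N_\Omega$ is then affine in $\Omega$, with linear part $D/\tr D$. By
Proposition~\ref{Dive} the set $\Omega$ is an ellipsoid up to a null set, and its depolarization
matrix is $D/\tr D$. Conversely, such an ellipsoid satisfies \eqref{Criterion}. The remaining
assertions are contained in Proposition~\ref{Depolarization}.\qed

\medskip
The last statement follows from (iii) by a maximum principle argument of the kind used in \cite{WK}
and \cite{W} to bound the stress concentration from below.

\medskip
\noindent{\bf Proof of Theorem~\ref{Main}(iv).} Here $S=-TD$, so $D\neq0$. By elliptic regularity
$\sigma$ is smooth in $G$ up to $\partial\Omega$. The field $\tau=\sigma-C_0e(u)$ lies in $L^2$ and
vanishes in $G$. The equation $\dv\dv\sigma=0$ reads $M\Delta(\dv v)=-\dv\dv\tau$, and since
$\dv v\in L^2$, we have
$$M\dv v=-\sum_{k,l}\partial_k\partial_l\Gamma*\tau_{kl}\qquad\text{outside }\overline\Omega.$$
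By \eqref{ROutside}, the function $p=\tr\sigma-\tr S$ is therefore harmonic outside
$\overline\Omega$ and is $O(|x|^{-n})$. Its mean over a large sphere $|x|=r$ has the form
$\alpha+\beta r^{2-n}$, or $\alpha+\beta\log r$ for $n=2$, and so it vanishes. If $p$ does not change
sign on $\partial\Omega$, then by the maximum principle it does not change sign in $G$. Hence $p=0$
near infinity, and by analyticity in all of $G$. Thus $\Omega$ is harmonic, and (iii) applies.

At a boundary point with unit normal $\nu$ we have $\sigma\nu=0$. The average of $U\sigma U^{-1}$
over the orthogonal maps $U$ fixing $\nu$ is $\frac{\tr\sigma}{n-1}(I-\nu\otimes\nu)$, so that
$f(\sigma)\geq|\tr\sigma|/(n-1)$. Suppose that $\max_{\partial\Omega}f(\sigma)\leq|\tr S|/(n-1)$.
Then $|\tr\sigma|\leq|\tr S|$ on $\partial\Omega$, so $p$ does not change sign there, and $\Omega$ is
an ellipsoid from (iii).

For such an ellipsoid, with $Q=D/\tr D$, the exterior boundary value of $\nabla^2N_\Omega$ is
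$Q-\nu\otimes\nu$, and $S=2\mu(\tr D)(I-Q)$. By (i),
$$\sigma=2\mu(\tr D)(I-\nu\otimes\nu)=\frac{\tr S}{n-1}\,(I-\nu\otimes\nu)
\qquad\text{on }\partial\Omega.$$
Thus equality holds in \eqref{Concentration} for these ellipsoids, and strict inequality holds for
every other hole.\qed

\medskip
We finish by showing that the value $\delta=1$ cannot be allowed in Definition~\ref{Law}, even when
the inclusion and the body differ in shear. Let $n=3$, let ${\rm diag}\,e$ be the diagonal part of
$e$, and consider the tensor
\begin{equation}\label{Cubic}
C_1e=C_0e+\kappa\,{\rm diag}\,e,
\end{equation}
where $\kappa\neq0$ is such that $C_1$ is positive definite. It describes a cubic crystal with shear
moduli $\mu$ and $\mu+\kappa/2$. Its law satisfies \eqref{Soft} with $\delta=1$ if $\kappa<0$, and
\eqref{Stiff} with $\delta=1$ if $\kappa>0$. The domain below is produced by an obstacle problem,
following Liu's method \cite{L}.

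\begin{proposition}\label{Example}
There is a bounded star-shaped Lipschitz domain $\Omega\subset\R^3$, not an ellipsoid, which is
harmonic for the law $\sigma=C_1e$ from \eqref{Cubic} under a hydrostatic load with $C_1E\neq S$.
\end{proposition}

\noindent{\bf Proof.} We denote by $B_r$ the ball $\{|x|<r\}$, fix $\eta\in C_c^\infty(\R^3)$ with
$\eta=1$ on $B_2$, and put
$$\psi_\epsilon=\frac12-\frac{|x|^2}6-\epsilon\,\eta\,x_1x_2x_3.$$
For small $\epsilon$ this function is negative outside $B_2$. Let $W_\epsilon$ be its least
nonnegative superharmonic majorant, let $U_\epsilon=W_\epsilon-\psi_\epsilon$, and let
$A_\epsilon=\{U_\epsilon=0\}\subset B_2$. By the standard theory of the obstacle problem (see
\cite{F}, Ch.~1), the function $W_\epsilon$ is locally $C^{1,1}$, tends to zero at infinity, and
satisfies $\Delta W_\epsilon=\chi_{A_\epsilon}\Delta\psi_\epsilon=-\chi_{A_\epsilon}$. Hence
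$W_\epsilon=-N_{A_\epsilon}$.

For $\epsilon=0$ we have $A_0=\overline B_1$ and
$$U_0=\frac{|x|^2}6+\frac1{3|x|}-\frac12>0\qquad\text{for }|x|>1.$$
By minimality, $|W_\epsilon-W_0|\leq\sup|\psi_\epsilon-\psi_0|$. Therefore $A_\epsilon\subset B_{5/4}$
for small $\epsilon$, and, by harmonicity of $W_\epsilon$ outside $A_\epsilon$, we have
$U_\epsilon\to U_0$ in $C^1$ near $\partial B_{3/2}$. For $y\in\R^3$ consider
$$Y(x)=(x-y)\cdot\nabla U_\epsilon(x)-2U_\epsilon(x).$$
This function is continuous, vanishes on $A_\epsilon$, and is harmonic in
$B_{3/2}\setminus A_\epsilon$, where $\Delta U_\epsilon=1$. For $\epsilon=0$ and $y=0$ it equals $1/3$
on $\partial B_{3/2}$. By the maximum principle, $Y\geq0$ in $B_{3/2}$ for all sufficiently small
$\epsilon$ and $|y|$. Consequently $U_\epsilon(y)=0$, and within $B_{3/2}$ the function $U_\epsilon$
is nondecreasing along rays from $y$. So $A_\epsilon$ is star-shaped with respect to every point of a
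small ball, and hence is the closure of a star-shaped Lipschitz domain $\Omega$.

We fix a small $\epsilon\neq0$. In $\Omega$ we have
$$N_\Omega=\frac{|x|^2}6-\frac12+\epsilon\,x_1x_2x_3.$$
Thus $\Omega$ is not an ellipsoid, but ${\rm diag}\,\nabla^2N_\Omega=I/3$ in $\Omega$. Put
$$E=-\Big(\frac13+\frac M\kappa\Big)I,\qquad u=Ex+\nabla N_\Omega,\qquad
\sigma=S+T\nabla^2N_\Omega=C_0e(u)-M\chi_\Omega I.$$
Then $\dv\sigma=0$. In $\Omega$ we have $\kappa\,{\rm diag}\,e(u)=-MI$, that is, $\sigma=C_1e(u)$.
In $G$ we have $\sigma=C_0e(u)$ and $\tr\sigma=\tr S$. Finally, $C_1E-S=-(M+\kappa/3)I$ is not zero,
because the positivity of $C_1$ gives $\kappa>-(3\lambda+2\mu)>-3M$.\qed

\end{document}
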